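\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{section}

\begin{document}
\title[Weyl curvature of Ricci-flat ALE four-manifolds]{Weyl curvature of Ricci-flat ALE four-manifolds and the uniqueness of the Eguchi-Hanson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Ricci-flat ALE four-manifold asymptotic to $\Real^4/\mathbb Z_2$ is the Eguchi-Hanson space if $b^+\leq 1$ or $b^-\leq 1$, and in particular if $b_2\leq 3$. No symmetry, complex structure or spin structure is assumed. The proof rests on a gap theorem for $W^\pm$, valid for every group at infinity. We also show that the Weyl tensor at infinity and an $L^2$ harmonic two-form together decide whether a self-dual rotation of the end extends to a Killing field. This forces half-flatness for a class of ALE orbifolds.
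\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(M,g)$ be a complete connected Riemannian four-manifold such that
\begin{enumerate}
	\item $g$ is Ricci-flat;
	\item $\Vol(B(o,r))\geq cr^4$ for some $o\in M$, some $c>0$ and all $r>0$.
\end{enumerate}
By Cheeger and Naber \cite{CN} and Bando, Kasue and Nakajima \cite{BKN}, $M$ is ALE of order $4$. Its only end is asymptotic to $\Real^4/\Gamma$, where the finite group $\Gamma\subset SO(4)$ acts freely on $S^3$. We call such an $M$ a Ricci-flat ALE four-manifold. It is orientable (Lemma \ref{lem:top}), and $b^+$ and $b^-$ denote the positive and the negative index of its intersection form.

The conjecture of Bando, Kasue and Nakajima says that a simply connected $M$ is hyperk\"ahler, so that it appears in Kronheimer's classification \cite{Kr}. This is unknown even for the smallest nontrivial group, $\Gamma=\mathbb Z_2$, where it asserts the uniqueness of the Eguchi-Hanson metric on $T^*S^2$.

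Most results on this uniqueness problem put an additional condition on the metric. The metric is Hermitian in the work of Li \cite{Li}, almost K\"ahler in that of Ghosh \cite{Gh}, and toric in that of Andersson, Dahl and Nilsson \cite{ADN}. Law \cite{Law} assumes that the $L^2$ kernel of the Lichnerowicz Laplacian has dimension at most three. As for topological conditions, Nakajima \cite{Na} settled the spin case. He also proved a Hitchin-Thorpe inequality, which was exploited further by Lock and Viaclovsky \cite{LV}. For $\Gamma=\mathbb Z_2$ it reads
\begin{equation}
	\label{eqn:HT}
	b^-\leq 5b^++1\qquad\text{and}\qquad b^+\leq 5b^-+1,
\end{equation}
with equality only for half-flat metrics. This takes care of definite intersection forms. It says nothing about, for example, $T^*S^2\#\mathbb{CP}^2$.

A different source of information is the expansion of the metric at infinity. Biquard and Hein \cite{BH} determined its leading term, and Wang and Yin \cite{WY} identified this term, in all dimensions, with a Weyl tensor. By \cite[Theorem 1.2]{WY}, the end has $\Gamma$-equivariant coordinates in which
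\begin{equation}
	\label{eqn:expansion}
	g_{ij}=\delta_{ij}+W^\infty_{iklj}\frac{x_kx_l}{\abs{x}^6}+O(\abs{x}^{-5}).
\end{equation}
Here $W^\infty$ is a constant Weyl tensor on $\Real^4$, and a term $O(\abs{x}^{-a})$ is understood to have $k$-th derivatives bounded by $C(k)\abs{x}^{-a-k}$. In this paper we bring \eqref{eqn:expansion} to bear on the conjecture.

\subsection{The main results}

We solve the uniqueness problem when one of $b^\pm$ is at most one.

\begin{thm}
	\label{thm:main1}
	Let $(M,g)$ be a Ricci-flat ALE four-manifold with $\Gamma=\mathbb Z_2$. Then either $(M,g)$ is homothetic to the Eguchi-Hanson space, or
	\begin{equation}
		\label{eqn:newHT}
		b^-\leq 5b^+-5\qquad\text{and}\qquad b^+\leq 5b^--5.
	\end{equation}
	In particular, the first alternative holds if $\min(b^+,b^-)\leq 1$, hence if $b_2(M)\leq 3$.
\end{thm}

\begin{rem}
	We do not prove the full conjecture for $\Gamma=\mathbb Z_2$. The non-spin manifolds satisfying \eqref{eqn:newHT} remain open, beginning with $b^+=b^-=2$. The theorem does identify every bubble with group $\mathbb Z_2$ that can form on a closed manifold with $b^+\leq 1$, such as a del Pezzo surface. See Corollary \ref{cor:bubble}.
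\end{rem}

Theorem \ref{thm:main1} is deduced from a gap theorem, in which $\Gamma$ is arbitrary. The norm $\abs{W^\pm}$ is the Hilbert-Schmidt norm of $W^\pm$ as an endomorphism of $\Lambda^\pm$.

\begin{thm}
	\label{thm:main2}
	Let $(M,g)$ be an oriented Ricci-flat ALE four-manifold. If $W^+$ does not vanish identically, then
	\begin{equation}
		\label{eqn:gap}
		\int_M\abs{W^+}^2dV_g>\frac{20\pi^2}{\abs{\Gamma}}.
	\end{equation}
	The same holds for $W^-$.
\end{thm}

\begin{rem}
	The model for this theorem is the gap theorem of Gursky \cite{Gu} and Gursky and LeBrun \cite{GL} for compact manifolds. Their argument, run with the sharp Sobolev inequality of $M$, gives $16$ in place of $20$. That is too weak for Theorem \ref{thm:main1}: if $\Gamma=\mathbb Z_2$ and $b^+=b^-=1$, the two sides of \eqref{eqn:gap} are equal. So we need both the constant and the strict inequality. We do not claim that $20$ is optimal. The Eguchi-Hanson metric gives $24$.
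\end{rem}

The theorems above use only the order of the leading term in \eqref{eqn:expansion}. The next one uses its algebraic structure, and it holds for orbifolds too. By a Ricci-flat ALE orbifold we mean a complete connected oriented Ricci-flat four-orbifold with finitely many singular points (possibly none) and one end, which is ALE with $\Gamma\neq\set{1}$. A skew-symmetric matrix $A$ is called self-dual if the associated two-form is, and we write
\[
	W^\infty(A,A)=W^\infty_{iklj}A_{ik}A_{jl}.
\]

\begin{thm}
	\label{thm:killing}
	Let $(M,g)$ be a Ricci-flat ALE orbifold, and let $A$ be a self-dual matrix commuting with $\Gamma$. There is a unique harmonic vector field $X$ with $X-Ax\to0$ at infinity. The anti-self-dual part $d^-X^\flat$ of $dX^\flat$ is closed, and
	\begin{equation}
		\label{eqn:identity}
		\frac14\int_M\abs{\mathcal L_Xg}^2dV_g=\int_M\vert d^-X^\flat\vert^2dV_g+\frac{3\pi^2}{8\abs{\Gamma}}W^\infty(A,A).
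	\end{equation}
\end{thm}

These vector fields were considered in Section 4 of \cite{BH}, where the Bochner formula leads to a criterion for $X$ to be Killing. What is added in \eqref{eqn:identity} is the comparison with $d^-X^\flat$, which is controlled by the topology of $M$. In the following, $SU(2)$ is the subgroup of $SO(4)$ that fixes all self-dual forms.

\begin{cor}
	\label{cor:halfflat}
	Let $(M,g)$ be a Ricci-flat ALE orbifold.
	\begin{enumerate}[(a)]
		\item If $b^-=0$, then $W^\infty(A,A)\geq0$ for every self-dual $A$ commuting with $\Gamma$. If equality holds for some $A\neq0$, then $W^-\equiv0$.
		\item If $b^-=0$ and $\Gamma\subset SU(2)$, then $W^-\equiv0$.
		\item If $b^-\leq2$, $\Gamma\subset SU(2)$ and the self-dual part of $W^\infty$ is zero, then $W^-\equiv0$.
	\end{enumerate}
\end{cor}

A cyclic $\Gamma$ commutes with a nonzero self-dual matrix in either orientation. Thus for cyclic groups and definite intersection forms, (a) reduces the conjecture to the vanishing of one non-negative number read off from the end. For smooth $M$, part (b) is also within reach of the Hitchin-Thorpe inequality; the point here is that the singularities are arbitrary. Part (c) treats the first case left open by Theorem \ref{thm:main1}, namely $\min(b^+,b^-)=2$, under a condition at infinity.

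\subsection{Idea of the proofs}

For $\Gamma=\mathbb Z_2$, the Gauss-Bonnet and signature formulas give
\[
	\int_M\abs{W^\pm}^2dV_g=2\pi^2(1+5b^\pm-b^\mp).
\]
Non-negativity of the left side is \eqref{eqn:HT}, and \eqref{eqn:gap} upgrades it to \eqref{eqn:newHT}.

To explain Theorem \ref{thm:main2}, let $f$ be a suitable multiple of $\abs{W^+}^{1/3}$. The refined Kato inequality gives $-\triangle f\leq f^4$. By \eqref{eqn:expansion}, $f$ decays at least like $\abs{x}^{-2}$, which is the rate of the Green function. The usual argument regards $f^3$ as an arbitrary potential and applies the Sobolev inequality. This is wasteful, because an extremal function of that inequality has a potential proportional to its square, not to its cube. We keep the nonlinearity and symmetrize $f$ by Talenti's method \cite{Ta}, using Brendle's isoperimetric inequality \cite{Br}. In Emden-Fowler variables the result is a control system in the plane. The decay of $f$ forces one of the variables to travel from $0$ to $2$, and an explicit function of the two variables bounds the cost of doing so from below.

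Theorem \ref{thm:killing} is obtained by computing both integrals in \eqref{eqn:identity} at infinity. As in the treatment of the renormalized volume in \cite{BH,WY}, the coordinates of \eqref{eqn:expansion} make the normal and the area form of large spheres Euclidean to one more order than the metric. Each of the two boundary terms contains a coefficient of $X$ that is not determined by the end, and this coefficient cancels in the difference. Since $W^\infty$ is trace-free, the remaining term disappears when we sum over an orthonormal basis of self-dual matrices.

Section \ref{sec:alg} contains the algebra. The estimate for the symmetrized problem is proved in Section \ref{sec:ode}. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Section \ref{sec:gap}, and Theorem \ref{thm:killing} and its corollary in Section \ref{sec:killing}.

\section{Some algebraic facts}
\label{sec:alg}

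\subsection{Notations}

Repeated indices are summed, $r=\abs{x}$, $g_e$ is the Euclidean metric and $\triangle=\Tr\nabla^2$. In an orthonormal frame, a symmetric $2$-tensor has $\abs{S}^2=S_{ij}S_{ij}$. For a two-form, $\abs{\zeta}^2dV_g=\zeta\wedge*\zeta$. The leading term in \eqref{eqn:expansion} is denoted by
\[
	h_{ij}=r^{-6}W^\infty_{iklj}x_kx_l.
\]

\subsection{The leading term}

\begin{lem}
	\label{lem:h}
	With respect to $g_e$ we have $\Tr h=0$, $\dv h=0$ and $h(x,\cdot)=0$. If $A$ is skew-symmetric and $K=Ax$, then $\mathcal L_Kh$ has the same three properties.
\end{lem}
\begin{proof}
	The first property holds because $W^\infty$ is trace-free, and the third because it is skew-symmetric in its first two indices. The same two facts kill each term of
	\[
		\partial_ih_{ij}=r^{-6}\left(W^\infty_{iilj}x_l+W^\infty_{ikij}x_k\right)-6r^{-8}W^\infty_{iklj}x_ix_kx_l.
	\]
	The three properties are linear and invariant under rotations, so they pass to $\mathcal L_Kh$.
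\end{proof}

\begin{lem}
	\label{lem:average}
	(i) If $A$ is skew-symmetric, then
	\[
		\int_{S^3}h(Ax,Ax)=\frac{\pi^2}{8}W^\infty(A,A).
	\]
	(ii) If $I_1,I_2,I_3$ is the standard triple of self-dual complex structures, then $\sum_aW^\infty(I_a,I_a)=0$.
\end{lem}
\begin{proof}
	Since $\int_{S^3}x_ax_bx_kx_l=\frac{\pi^2}{12}(\delta_{ak}\delta_{bl}+\delta_{al}\delta_{bk}+\delta_{ab}\delta_{kl})$, the integral in (i) equals
	\[
		\frac{\pi^2}{12}\left(W^\infty_{iklj}A_{ik}A_{jl}+W^\infty_{iklj}A_{il}A_{jk}+W^\infty_{ikkj}A_{ia}A_{ja}\right).
	\]
	The last term is zero. The first Bianchi identity gives $W^\infty_{iklj}-W^\infty_{lkij}=W^\infty_{ilkj}$, so the second term is half of the first. This proves (i). For $x\in S^3$, the vectors $x,I_1x,I_2x,I_3x$ are orthonormal. Hence $\sum_ah(I_ax,I_ax)=\Tr h-h(x,x)=0$, and (ii) follows from (i).
\end{proof}

\subsection{A sum of squares}

The constant in Theorem \ref{thm:main2} comes from the next lemma.

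\begin{lem}
	\label{lem:squares}
	Let $p\in\Real$, $0<q<2$ and $0\leq z\leq q$. Set $\sigma=\sqrt{4-q^2}$ and
	\[
		D(p,q,z)=\frac12p^2+pqz-q(2+\sigma)(p-2q+qz).
	\]
	Then $D\geq0$. If $D=0$, then $z=q$ and $p=q(2+\sigma-q)$.
\end{lem}
\begin{proof}
	From $\sigma^2=(2-q)(2+q)$ we get
	\[
		(2+\sigma-q)^2=2(2-q)(2+\sigma)\qquad\text{and}\qquad(2+\sigma)(2-\sigma)=q^2.
	\]
	Completing the square in $p$ with the help of these identities,
	\begin{align*}
		D(p,q,q)&=\frac12\big(p-q(2+\sigma-q)\big)^2,\\
		D(p,q,0)&=\frac12\big(p-q(2+\sigma)\big)^2+\frac12q^4>0.
	\end{align*}
	Both claims follow, since $D$ is an affine function of $z$.
\end{proof}

\section{An estimate for radial functions}
\label{sec:ode}

This section treats the one-dimensional problem to which Theorem \ref{thm:main2} will be reduced.

\begin{prop}
	\label{prop:ode}
	Let $F:[0,\infty)\to(0,\infty)$ be locally Lipschitz and set $m(\rho)=\int_0^\rho F(u)^4u^3du$. Assume that
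	\begin{equation}
		\label{eqn:talenti}
		0\leq-F'(\rho)\leq\frac{m(\rho)}{\rho^3}\qquad\text{for almost every }\rho>0,
	\end{equation}
	and that $F(\rho)\leq C\rho^{-2}$ for large $\rho$. Then
	\[
		\int_0^\infty F^6\rho^3d\rho>\frac{20}{3}.
	\]
\end{prop}

\begin{proof}
	{\bf Step 1.} We pass to scale-invariant variables. Put $s=\log\rho$ and
	\[
		p=\rho^2F^3,\qquad q=\frac{m}{\rho^2F},\qquad z=-\frac{\rho F'}{F}.
	\]
	The functions $p$ and $q$ are positive and locally Lipschitz in $s\in\Real$, and they tend to $0$ as $s\to-\infty$. With a dot for $d/ds$, we have almost everywhere
	\begin{equation}
		\label{eqn:system}
		\dot p=p(2-3z),\qquad\dot q=p-2q+qz,\qquad0\leq z\leq q.
	\end{equation}
	The integral to be estimated is $\int_\Real p^2ds$.

	We claim that $\sup q\geq2$. If not, then $z\leq2-\delta$ for some $\delta>0$. Integration gives $F(\rho)\geq F(1)\rho^{-2+\delta}$ for $\rho\geq1$, contrary to the decay of $F$.

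	Let $T$ be the first $s$ with $q(s)=2$, and let $T=\infty$ if there is none. In both cases $0<q<2$ on $(-\infty,T)$, and there are $s_j\uparrow T$ with $q(s_j)\to2$.

	{\bf Step 2.} On $(-\infty,T)$, define
	\[
		U=\frac12pq+\int_0^qu\left(2+\sqrt{4-u^2}\right)du.
	\]
	By \eqref{eqn:system}, the derivative of $pq$ is $p^2-2pqz$. Hence, in the notation of Lemma \ref{lem:squares},
	\[
		p^2-\dot U=D(p,q,z)\geq0.
	\]
	We have $U\to0$ as $s\to-\infty$, while
	\[
		\liminf_{j\to\infty}U(s_j)\geq\int_0^2u\left(2+\sqrt{4-u^2}\right)du=4+\frac83=\frac{20}{3}.
	\]
	Therefore
	\begin{equation}
		\label{eqn:cost}
		\int_\Real p^2ds\geq\frac{20}{3}+\int_{-\infty}^TD(p,q,z)\,ds.
	\end{equation}

	{\bf Step 3.} Suppose that the last integral in \eqref{eqn:cost} is zero. By Lemma \ref{lem:squares}, on $(-\infty,T)$ we have $z=q$ almost everywhere and
	\begin{equation}
		\label{eqn:curve}
		p=q(2+\sigma-q).
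	\end{equation}
	The second equation of \eqref{eqn:system} becomes $\dot q=q\sigma$. We differentiate \eqref{eqn:curve} and compare with the first equation of \eqref{eqn:system} to find
	\[
		q\sigma(2+\sigma-2q)-q^3=q(2+\sigma-q)(2-3q).
	\]
	By continuity this holds at every $s<T$. Along $s_j$ we have $q\to2$ and $\sigma\to0$, so the left side tends to $-8$ and the right side to $0$. This contradiction shows that the last integral in \eqref{eqn:cost} is positive.
\end{proof}

\section{The gap theorem and the uniqueness}
\label{sec:gap}

In this section $(M,g)$ is a smooth Ricci-flat ALE four-manifold. Its asymptotic volume ratio is $\theta=1/\abs{\Gamma}$.

\subsection{Proof of Theorem \ref{thm:main2}}

We use three known results. First, an oriented Ricci-flat four-manifold satisfies the Weitzenb\"ock formula (see \cite{De} or \cite[16.73]{Be})
\begin{equation}
	\label{eqn:weitzenbock}
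	\triangle\abs{W^+}^2=2\abs{\nabla W^+}^2-36\det W^+.
\end{equation}
Second, where $W^+\neq0$, it satisfies the refined Kato inequality \cite{GL}
\begin{equation}
	\label{eqn:kato}
	\abs{\nabla W^+}^2\geq\frac53\abs{\nabla\abs{W^+}}^2.
\end{equation}
Third, Brendle's isoperimetric inequality \cite{Br} holds on a complete manifold with $Ric\geq0$ and asymptotic volume ratio $\theta$. In dimension four it says that for a bounded open set $\Omega$ with smooth boundary,
\begin{equation}
	\label{eqn:iso}
	\Vol(\Omega)=\frac{\pi^2}{2}\theta\rho^4\quad\Longrightarrow\quad{\rm Area}(\partial\Omega)\geq2\pi^2\theta\rho^3.
\end{equation}

Assume $W^+\not\equiv0$ and define $f\geq0$ by
\begin{equation}
	\label{eqn:f}
	f^6=\frac23\abs{W^+}^2.
\end{equation}

\begin{lem}
	\label{lem:f}
	We have $-\triangle f\leq f^4$ on $\set{f>0}$, and $f\leq Cr^{-2}$ on the end. Every level set of $f$ has measure zero.
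\end{lem}
\begin{proof}
	A trace-free symmetric $3\times3$ matrix satisfies $3\sqrt6\det W^+\leq\abs{W^+}^3$. Write $w=\abs{W^+}$. By \eqref{eqn:weitzenbock} and \eqref{eqn:kato}, where $w>0$,
	\[
		w\triangle w\geq\frac23\abs{\nabla w}^2-\sqrt6\,w^3.
	\]
	Consequently
	\[
		\triangle w^{1/3}=\frac13w^{-5/3}\left(w\triangle w-\frac23\abs{\nabla w}^2\right)\geq-\sqrt{\frac23}\,w\cdot w^{1/3}=-f^3w^{1/3},
	\]
	which is the first claim. The second holds because \eqref{eqn:expansion} gives $\abs{Rm}\leq Cr^{-6}$. Finally, Einstein metrics are real analytic \cite{DK}. So $f^6$ is an analytic function, and it is not constant since it is nonzero and decays.
\end{proof}

For $0<t\leq\max f$, define $\rho(t)\geq0$ by
\[
	\Vol\set{f>t}=\frac{\pi^2}{2}\theta\rho(t)^4.
\]
The function $\rho$ is strictly decreasing because $M$ is connected. By Lemma \ref{lem:f}, it is continuous and tends to infinity as $t\to0$. Let $F:[0,\infty)\to(0,\max f]$ be its inverse. Then for $k>0$,
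\begin{equation}
	\label{eqn:equi}
	\int_{\set{f>t}}f^kdV_g=2\pi^2\theta\int_0^{\rho(t)}F(u)^ku^3du.
\end{equation}

\begin{lem}
	\label{lem:F}
	$F$ satisfies the assumptions of Proposition \ref{prop:ode}.
\end{lem}
\begin{proof}
	We follow Talenti \cite{Ta}. Let $t\in(0,\max f)$ be a regular value of $f$; almost every $t$ is one. The set $\set{f\geq t}$ is compact, so $\rho$ is differentiable at $t$. The coarea formula gives
	\[
		\int_{\set{f=t}}\frac{1}{\abs{\nabla f}}=-2\pi^2\theta\rho(t)^3\rho'(t).
	\]
	By the divergence theorem, Lemma \ref{lem:f} and \eqref{eqn:equi},
	\[
		\int_{\set{f=t}}\abs{\nabla f}=-\int_{\set{f>t}}\triangle f\,dV_g\leq2\pi^2\theta\,m(\rho(t)).
	\]
	By the Cauchy-Schwarz inequality and \eqref{eqn:iso}, the product of the two left sides is at least $(2\pi^2\theta\rho(t)^3)^2$. Thus
	\[
		-\rho'(t)\frac{m(\rho(t))}{\rho(t)^3}\geq1.
	\]
	In other words, the decreasing function $t\mapsto\int_0^{\rho(t)}m(u)u^{-3}du$ has derivative at most $-1$ almost everywhere. A monotone function varies by at least the integral of the absolute value of its derivative. So for $0\leq\rho_1<\rho_2$,
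	\[
		0\leq F(\rho_1)-F(\rho_2)\leq\int_{\rho_1}^{\rho_2}\frac{m(u)}{u^3}du.
	\]
	Hence $F$ is locally Lipschitz and \eqref{eqn:talenti} holds.

	Since $f\leq Cr^{-2}$ on the end, $\Vol\set{f>t}\leq Ct^{-2}$ for small $t$. This is the bound $F(\rho)\leq C\rho^{-2}$.
\end{proof}

Now \eqref{eqn:f}, \eqref{eqn:equi} and Proposition \ref{prop:ode} yield
\[
	\int_M\abs{W^+}^2dV_g=\frac32\int_Mf^6dV_g=3\pi^2\theta\int_0^\infty F^6\rho^3d\rho>20\pi^2\theta.
\]
Reversing the orientation gives the statement for $W^-$. Theorem \ref{thm:main2} is proved.

\subsection{Proof of Theorem \ref{thm:main1}}

We begin with some standard topology.

\begin{lem}
	\label{lem:top}
	$M$ is orientable and $\chi(M)=1+b^++b^-$. If $\Gamma=\mathbb Z_2$, then $M$ is simply connected.
\end{lem}
\begin{proof}
	The map $\Gamma\to\pi_1(M)$ induced by the inclusion of the end is onto. Otherwise the universal cover would have at least two ends. By the Cheeger-Gromoll splitting theorem it would be the product of a line and a compact manifold, which is impossible for a space with an ALE end.

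	Since the end is orientable and carries $\pi_1(M)$, the manifold $M$ is orientable, and $b_1=0$. View $M$ as the interior of a compact manifold with boundary $S^3/\Gamma$. The boundary is a connected rational homology sphere. By Poincar\'e duality, $b_3=0$ and the intersection form is nondegenerate over $\Real$. This gives the formula for $\chi$.

	If $\Gamma=\pi_1(M)=\mathbb Z_2$, the universal cover has asymptotic volume ratio one, so it is $\Real^4$ by the Bishop-Gromov theorem. But every isometric involution of $\Real^4$ has a fixed point.
\end{proof}

For an oriented Ricci-flat ALE four-manifold, the Gauss-Bonnet and signature formulas are (see \cite{Na,LV})
\begin{align*}
	\int_M\left(\abs{W^+}^2+\abs{W^-}^2\right)dV_g&=8\pi^2\left(\chi(M)-\frac1{\abs{\Gamma}}\right),\\
	\int_M\left(\abs{W^+}^2-\abs{W^-}^2\right)dV_g&=12\pi^2\left(b^+-b^-+\eta\right).
\end{align*}
Here $\eta$ is, up to a sign convention, the eta invariant of the signature operator of $S^3/\Gamma$.

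Let $\Gamma=\mathbb Z_2$. Then $\eta=0$, because $\mathbb{RP}^3$ has an orientation-reversing isometry. Adding and subtracting the two formulas and using Lemma \ref{lem:top}, we get
\begin{equation}
	\label{eqn:energy}
	\int_M\abs{W^\pm}^2dV_g=2\pi^2\left(1+5b^\pm-b^\mp\right).
\end{equation}

Suppose that one of $W^\pm$ vanishes identically. The corresponding bundle $\Lambda^\pm$ is then flat, and $M$ is simply connected, so $g$ is hyperk\"ahler. By Kronheimer \cite{Kr}, a hyperk\"ahler ALE four-manifold with group $\mathbb Z_2$ is homothetic to the Eguchi-Hanson space.

If neither vanishes identically, Theorem \ref{thm:main2} shows that both integrals in \eqref{eqn:energy} exceed $10\pi^2$. The integers $1+5b^\pm-b^\mp$ are then at least $6$, which is \eqref{eqn:newHT}.

Finally, \eqref{eqn:newHT} cannot hold when $b^+\leq1$, since the first inequality would force $b^-=0$ and the second would give $b^+<0$. The case $b^-\leq1$ is symmetric. This completes the proof of Theorem \ref{thm:main1}.

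\subsection{Two consequences}

For a general group, the same two formulas and Theorem \ref{thm:main2} give the following improvement of Nakajima's inequality, in which the right side is $2/\abs{\Gamma}$.

\begin{cor}
	If neither $W^+$ nor $W^-$ vanishes identically on an oriented Ricci-flat ALE four-manifold, then
	\[
		2\chi(M)-3\abs{b^+-b^-+\eta}>\frac{12}{\abs{\Gamma}}.
	\]
\end{cor}

The next statement applies, for instance, to blow-up limits of Einstein metrics and of Ricci flows.

\begin{cor}
	\label{cor:bubble}
	Let $N_i$ be closed oriented four-manifolds with $b^+(N_i)\leq1$. Suppose that $(N_i,g_i,o_i)$ converges in the smooth pointed sense to a Ricci-flat ALE four-manifold $M$ with $\Gamma=\mathbb Z_2$. Then $M$ is homothetic to the Eguchi-Hanson space.
\end{cor}
\begin{proof}
	A large bounded domain of $M$, diffeomorphic to $M$, embeds in $N_i$ for large $i$. Orient $M$ by this embedding. A subspace of $H_2(M;\Real)$ on which the intersection form is positive definite injects into such a subspace of $H_2(N_i;\Real)$. So $b^+(M)\leq1$ and Theorem \ref{thm:main1} applies.
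\end{proof}

\section{Killing fields and the Weyl tensor at infinity}
\label{sec:killing}

From now on $M$ is a Ricci-flat ALE orbifold, and the coordinates of \eqref{eqn:expansion} are chosen to be positively oriented. Tensors are smooth in the orbifold sense, so the maximum principle and Stokes' theorem hold as usual. We fix $A$ as in Theorem \ref{thm:killing}, write $K=Ax$, and fix $\varepsilon\in(0,1)$.

\subsection{The harmonic vector field}

Since $Ric=0$, every vector field $Z$ satisfies
\begin{equation}
	\label{eqn:bochner}
	\triangle Z^\flat=\dv(\mathcal L_Zg)-\frac12d\Tr(\mathcal L_Zg)=-(dd^*+d^*d)Z^\flat.
\end{equation}

\begin{lem}
	\label{lem:X}
	There is a unique vector field $X$ with $\triangle X=0$ and $X-K\to0$ at infinity. It is divergence-free, and there is a skew-symmetric matrix $B$ such that
	\begin{equation}
		\label{eqn:X}
		X=Ax+r^{-4}Bx+O(r^{-4+\varepsilon}).
	\end{equation}
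\end{lem}
\begin{proof}
	Extend $K$ to $M$ by a cut-off function. On the end, $\mathcal L_Kg=\mathcal L_Kh+O(r^{-5})$. Lemma \ref{lem:h} and \eqref{eqn:bochner} therefore give
	\[
		\triangle K=O(r^{-6}),\qquad\dv K=O(r^{-5}).
	\]
	We solve $\triangle Y=-\triangle K$ with zero boundary values on an exhaustion of $M$. Since $\triangle\abs{Y}\geq-\abs{\triangle K}$ weakly, these solutions are dominated by the Green potential of $\abs{\triangle K}$, which is at most $Cr^{-2}$. By Schauder estimates, a subsequence converges to a solution $Y=O(r^{-2})$ on $M$. Set $X=K+Y$. Uniqueness follows from the maximum principle.

	The Euclidean Laplacian of each component of $Y$ is $O(r^{-6})$. By the weighted estimate for the Poisson equation on an exterior domain (see \cite[Section 3.2]{WY}), each component differs from a decaying harmonic function by $O(r^{-4+\varepsilon})$. Hence
	\[
		Y=r^{-2}a+r^{-4}Bx+O(r^{-4+\varepsilon})
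	\]
	for a vector $a$ and a matrix $B$. The vector $a$ is fixed by $\Gamma\neq\set{1}$, so $a=0$.

	By \eqref{eqn:bochner}, $\dv X$ is harmonic. It tends to zero, so it vanishes. Its term of order $r^{-4}$ is $r^{-4}\Tr B-4r^{-6}Bx\cdot x$. Thus the symmetric part of $B$ is $c\,{\rm Id}$ for some $c\in\Real$. The flux of $X$ through each coordinate sphere is zero, and $K$ is tangent to these spheres. Letting $r\to\infty$, we get $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:killing}}

Let $\Sigma_r$ be the coordinate sphere of radius $r$ in $M$, and let $M_r$ be the compact domain it bounds. As $h(x,\cdot)=0$ and $\Tr h=0$, the outward unit normal and the area form of $\Sigma_r$ are
\begin{equation}
	\label{eqn:normal}
	\nu=\partial_r+O(r^{-5}),\qquad d\mu_g=(1+O(r^{-5}))d\mu_{g_e}.
\end{equation}
All boundary terms will be expressed through the three numbers
\[
	\kappa=\int_{S^3/\Gamma}\abs{Ax}^2,\qquad\beta=\int_{S^3/\Gamma}Ax\cdot Bx,\qquad\omega=\int_{S^3/\Gamma}h(Ax,Ax).
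\]

{\bf Step 1.} Let $S=\frac12\mathcal L_Xg$. By Lemma \ref{lem:X} and \eqref{eqn:bochner}, $\dv S=0$. Hence
\[
	\int_{M_r}\abs{S}^2dV_g=\int_{\Sigma_r}S(X,\nu)d\mu_g.
\]
By \eqref{eqn:X},
\[
	S=\frac12\mathcal L_Kh+\frac12\mathcal L_{r^{-4}Bx}\,g_e+O(r^{-5+\varepsilon}).
\]
The first term annihilates $\partial_r$ by Lemma \ref{lem:h}. Since $Bx$ is a Euclidean Killing field tangent to the spheres, the second term takes the value $-2r^{-5}Ax\cdot Bx$ on $(K,\partial_r)$. Letting $r\to\infty$, we obtain
\begin{equation}
	\label{eqn:step1}
	\int_M\abs{S}^2dV_g=-2\beta.
\end{equation}

{\bf Step 2.} Let $\alpha=X^\flat$ and $\zeta=d^-\alpha=\frac12(d\alpha-*d\alpha)$. We have $d^*\alpha=0$, so \eqref{eqn:bochner} gives $d^*d\alpha=0$. Hence $\zeta$ is closed, and
\begin{equation}
	\label{eqn:stokes}
	\begin{split}
		2\int_{M_r}\abs{\zeta}^2dV_g&=\int_{M_r}\left(d\alpha\wedge*d\alpha-d\alpha\wedge d\alpha\right)\\
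		&=\int_{\Sigma_r}d\alpha(\nu,X)d\mu_g-\int_{\Sigma_r}\alpha\wedge d\alpha.
	\end{split}
\end{equation}
On the end, $\alpha=\alpha_0+\alpha_1+O(r^{-4+\varepsilon})$, where
\[
	\alpha_0=Ax\cdot dx,\qquad\alpha_1=h(K,\cdot)+r^{-4}Bx\cdot dx.
\]
Both forms annihilate $\partial_r$. Moreover $\mathcal L_{r\partial_r}\alpha_0=2\alpha_0$ and $\mathcal L_{r\partial_r}\alpha_1=-2\alpha_1$. By Cartan's formula,
\begin{equation}
	\label{eqn:cartan}
	d\alpha_0(\partial_r,\cdot)=\frac2r\alpha_0,\qquad d\alpha_1(\partial_r,\cdot)=-\frac2r\alpha_1.
\end{equation}
Combining \eqref{eqn:X}, \eqref{eqn:normal} and \eqref{eqn:cartan},
\begin{align*}
	d\alpha(\nu,X)&=\frac2r(\alpha_0-\alpha_1)(Ax+r^{-4}Bx)+O(r^{-4+\varepsilon})\\
	&=\frac2r\left(\abs{Ax}^2-h(Ax,Ax)\right)+O(r^{-4+\varepsilon}).
\end{align*}
So the first boundary integral in \eqref{eqn:stokes} is
\begin{equation}
	\label{eqn:first}
	\int_{\Sigma_r}d\alpha(\nu,X)d\mu_g=2\kappa r^4-2\omega+o(1).
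\end{equation}

For the second one, Stokes' theorem on the closed manifold $\Sigma_r$ gives
\[
	\int_{\Sigma_r}\alpha\wedge d\alpha=\int_{\Sigma_r}(\alpha_0+2\alpha_1)\wedge d\alpha_0+o(1).
\]
Now we use that $d\alpha_0$ is self-dual for $g_e$. Together with \eqref{eqn:cartan}, this shows that any one-form $\gamma$ satisfies
\[
	\int_{\Sigma_r}\gamma\wedge d\alpha_0=\int_{\Sigma_r}\langle dr\wedge\gamma,d\alpha_0\rangle_{g_e}d\mu_{g_e}=\frac2r\int_{\Sigma_r}\gamma(K)d\mu_{g_e}.
\]
Therefore
\begin{equation}
	\label{eqn:second}
	\int_{\Sigma_r}\alpha\wedge d\alpha=2\kappa r^4+4(\omega+\beta)+o(1).
\end{equation}
We insert \eqref{eqn:first} and \eqref{eqn:second} into \eqref{eqn:stokes} and let $r\to\infty$. The result is
\[
	\int_M\abs{\zeta}^2dV_g=-3\omega-2\beta.
\]
Subtracting this from \eqref{eqn:step1} eliminates $\beta$. Since $\omega=\frac{\pi^2}{8\abs{\Gamma}}W^\infty(A,A)$ by Lemma \ref{lem:average}, we arrive at \eqref{eqn:identity}.

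\subsection{Proof of Corollary \ref{cor:halfflat}}

We now write $X_A$ and $\zeta_A$ for $X$ and $\zeta$. Both depend linearly on $A$.

\begin{lem}
	\label{lem:rank}
	The linear map $A\mapsto\zeta_A$ has rank at most $b^-$.
\end{lem}
\begin{proof}
	Because $d\alpha_0$ is self-dual for $g_e$, we have $\zeta_A=O(r^{-4})$. Integrating along rays from infinity, we write $\zeta_A=d\gamma_A$ on the end, with $\gamma_A=O(r^{-3})$ linear in $A$. Let $\varphi$ be a cut-off function supported in the end and equal to one near infinity. The closed form $\hat\zeta_A=\zeta_A-d(\varphi\gamma_A)$ has compact support. By Stokes' theorem and the decay of $\gamma_A$,
	\[
		\int_M\hat\zeta_A\wedge\hat\zeta_A=\int_M\zeta_A\wedge\zeta_A=-\int_M\abs{\zeta_A}^2dV_g.
	\]
	So a complement of the kernel of $A\mapsto\zeta_A$ injects into a negative definite subspace of $H^2_c(M;\Real)$.
\end{proof}

\begin{lem}
	\label{lem:vanish}
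	If $A\neq0$, $\zeta_A=0$ and $W^\infty(A,A)=0$, then $W^-\equiv0$.
\end{lem}
\begin{proof}
	By \eqref{eqn:identity}, $X=X_A$ is a nonzero Killing field. For a Killing field, $\nabla_vdX^\flat$ is a fixed nonzero multiple of $Rm(v\wedge X)$ for every tangent vector $v$. We take anti-self-dual parts. Since $d^-X^\flat=0$ and $Ric=0$, we get $W^-((v\wedge X)^-)=0$. At a point where $X\neq0$, the forms $(v\wedge X)^-$ span $\Lambda^-$. Such points are dense, so $W^-\equiv0$.
\end{proof}

If $b^-=0$, then $\zeta_A=0$ for every $A$ by Lemma \ref{lem:rank}. Part (a) follows from \eqref{eqn:identity} and Lemma \ref{lem:vanish}.

If in addition $\Gamma\subset SU(2)$, then (a) applies to $I_1$, $I_2$ and $I_3$. The three numbers $W^\infty(I_a,I_a)$ are non-negative, and their sum is zero by Lemma \ref{lem:average}. So each of them vanishes, and (b) follows.

In (c), the admissible matrices $A$ form a three-dimensional space on which $W^\infty(A,A)=0$. Since $b^-\leq2$, Lemma \ref{lem:rank} provides $A\neq0$ with $\zeta_A=0$. Lemma \ref{lem:vanish} finishes the proof.

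\end{document}
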